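\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Ribbon cobordisms and an uncomputable distance]{Ribbon cobordisms and an uncomputable distance between $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the natural distance between topological homology cobordism classes of closed $3$-manifolds is not computable.
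In fact, about any $3$-manifold with positive first Betti number, membership in a ball of any sufficiently large radius is undecidable.
Our proof encodes a two-counter machine in a ribbon cobordism whose ends force every competing cobordism to contain the same computation.
\end{abstract}

\maketitle


\section{Introduction}\label{sec_intro}

Agol \cite{Agol} proved that ribbon concordance partially orders knots.
Daemi, Lidman, Vela-Vick and Wong \cite{DLVVW} had conjectured the same for ribbon rational homology cobordisms between $3$-manifolds.
Their conjecture was confirmed for aspherical manifolds by Huber \cite{Huber} and by Friedl, Misev and Zentner \cite{FMZ}, and in general by Ghanem \cite{Ghanem}.
Behind these results lies the fact that the ends of a ribbon cobordism strongly constrain its fundamental group.
They leave open whether one can tell, given two $3$-manifolds, which cobordisms exist between them.

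Let $Y_{1}$ and $Y_{2}$ be closed, connected, oriented $3$-manifolds.
An \emph{$H_{1}$-cobordism} from $Y_{1}$ to $Y_{2}$ is a compact, connected, oriented topological $4$-manifold $W$ with $\partial W=-Y_{1}\amalg Y_{2}$ such that $H_{1}(Y_{i};\Z)\to H_{1}(W;\Z)$ is an isomorphism, $i=1,2$.
By duality, $H_{*}(W,Y_{i};\Z)$ is then free of rank $\chi(W)$ and concentrated in degree two.
Set
\[d(Y_{1},Y_{2})=\min\{\chi(W)\mid W\text{ is an $H_{1}$-cobordism from $Y_{1}$ to $Y_{2}$}\}\in\{0,1,2,\dots,\infty\}.\]
This is a metric on the set of topological integral homology cobordism classes.
Whether $d(Y_{1},Y_{2})$ is finite is determined by classical homological invariants \cite{CGO}.
For zero-surgeries on knots, quantities of this kind were studied by Cha \cite{Cha} and by Cochran and Harvey \cite{CH}.
Adapting the terminology of \cite{FP}, we call $W$ \emph{homotopy ribbon} if $\pi_{1}(Y_{1})\to\pi_{1}(W)$ is injective and $\pi_{1}(Y_{2})\to\pi_{1}(W)$ is surjective.

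\begin{question}\label{question}
Is $d$ computable? Does it become computable if one only allows homotopy ribbon cobordisms?
\end{question}

We answer both parts of Question \ref{question} in the negative, even when one of the two manifolds and the size of the cobordism are fixed in advance.

\begin{theorem}\label{thm_main}
There exists an integer $b_{0}$ with the following property.
Let $Y$ be a closed, connected, oriented $3$-manifold with $b_{1}(Y)>0$, and let $b\geq b_{0}$.
Then no algorithm decides, given a closed $3$-manifold $Y_{2}$, whether $d(Y,Y_{2})\leq b$.
Nor does any algorithm decide whether there is a homotopy ribbon $H_{1}$-cobordism $W$ from $Y$ to $Y_{2}$ with $\chi(W)\leq b$.
\end{theorem}

Some hypothesis on $Y$ is needed, since any two integral homology spheres are at distance zero \cite{FQ}.
Theorem \ref{thm_main} follows from two more technical results, one about groups and one about cobordisms.
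Both concern the following class of finite quotients.

Let $G$ be a group whose abelianization is infinite cyclic and generated by $t\in G$, and let $\zeta$ be a primitive sixth root of unity.
Let $\Gamma$ be a finite $3$-group with an action of $\Z=\langle t\rangle$.
A homomorphism $\psi\colon G\to\Gamma\rtimes\Z$ with $\psi(t)=t$ is \emph{layered} if $\Gamma$ has $t$-invariant normal subgroups $\Gamma=\Gamma^{0}\supset\Gamma^{1}\supset\dots\supset\Gamma^{4}=1$ such that
\begin{enumerate}
\item[(L1)] $\Gamma/\Gamma^{1}$ is a $\Z[\zeta]$-module on which $t$ acts as $\zeta$, and $G\to(\Gamma/\Gamma^{1})\rtimes\Z$ lifts, along some module map $\Z[\zeta]^{s}\to\Gamma/\Gamma^{1}$, to a homomorphism $G\to\Z[\zeta]^{s}\rtimes\Z$ sending $t$ to $t$;
\item[(L2)] for $j=1,2,3$, the group $\Gamma^{j}/\Gamma^{j+1}$ is elementary abelian, and $t^{3\cdot2^{j}}$ acts on it as $-1$.
\end{enumerate}

\begin{theorem}\label{thm_group}
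There exist a finitely presented group $G$ with $H_{1}(G;\Z)=\langle t\rangle\cong\Z$, a computable sequence of words $w_{n}\in[G,G]$, and recursively inseparable sets $\cA,\cB\subset\mathbb{N}$ such that $w_{n}=1$ for $n\in\cA$, while for $n\in\cB$ some layered homomorphism $\psi$ has $\psi(w_{n})\neq1$.
\end{theorem}

\begin{theorem}\label{thm_cob}
Let $Y$ be as in Theorem \ref{thm_main}.
Let $G$ be a group with $H_{1}(G;\Z)=\langle t\rangle\cong\Z$, given by a finite presentation of deficiency $1-b$ that has $t$ among its generators.
Then there is an algorithm that turns a word $w\in[G,G]$ into a closed $3$-manifold $Y_{w}$ such that:
\begin{enumerate}
\item if $w=1$ in $G$, there is a homotopy ribbon $H_{1}$-cobordism $W$ from $Y$ to $Y_{w}$ with $\chi(W)=b$;
\item if $\psi(w)\neq1$ for some layered homomorphism $\psi$, then $d(Y,Y_{w})>b$.
\end{enumerate}
\end{theorem}

Undecidability results for $4$-manifolds go back to Markov; see \cite{KLR} for recent progress.
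There, the group is part of the input.
Here the input is a $3$-manifold, and the main difficulty is to show that a cobordism about which nothing is known must see $G$.
We use infection by knots of large signature together with the Cheeger-Gromov bound, an idea due to Cochran and Teichner \cite{CT}.
Cha \cite{Cha} and Cha, Miller and Powell \cite{CMP} used $L^{2}$-signatures to bound $b_{2}$ and the slice genus from below by counting generators of twisted homology modules.
Such counts show that some of many curves survive in a solvable quotient, whereas we need one specified curve to survive.
This is achieved by Lemma \ref{lemma_rigid}, which applies when a twisted intersection form vanishes identically.
Since the untwisted form is unimodular, we must use quotients on which $t$ has no fixed points, and this explains the definition above.

Part (1) of Theorem \ref{thm_cob} uses an argument of Cochran, Friedl and Teichner \cite{CFT}.
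The proof of Theorem \ref{thm_group} is modeled on the encodings of Minsky machines by Kharlampovich \cite{Kharlampovich} and Slobodskoi \cite{Slobodskoi} (see also \cite{KMS}), and it uses a device of Baumslag \cite{Baumslag}.

Our results stop short of the two cases that one would most like to understand.
They do not cover $b=0$, that is, homology cobordism and the ribbon order themselves.
They also say nothing about the smooth analogue of $d$, because part (1) of Theorem \ref{thm_cob} relies on Freedman's work.

\subsection*{Conventions and notation}

Algorithms receive $3$-manifolds as triangulations.
Disjoint sets $\cA$ and $\cB$ are recursively inseparable if no recursive set contains $\cA$ and misses $\cB$.
We write $\Lambda=\Z[t^{\pm1}]$, $\Phi=t^{2}-t+1$ and $\fm=(3,t+1)\subset\Lambda$, so that $\Phi\in\fm$.
We set $k_{0}=\Q[t]/(\Phi)$ and $k_{j}=\F_{3}[t]/(t^{2^{j}}+1)$, $j=1,2,3$; each of these is a product of fields.

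To \emph{infect} a $3$-manifold $M$ by a knot $J\subset S^{3}$ along a framed knot $\eta\subset M$ means to replace $\nu\eta$ by the exterior of $J$, respecting orientations, with the meridian of $J$ glued to the framing curve and the longitude of $J$ to the meridian of $\eta$.
The result maps to $M$ by a degree one homology equivalence $f$ that is the identity outside $\nu\eta$.


\section{Proofs of results}\label{sec_proofs}

We begin with the group theory.

\begin{lemma}\label{lemma_minsky}
There exist a finitely presented group $U$, a computable sequence of words $w_{n}$, and recursively inseparable sets $\cA,\cB$ with the following properties.
If $n\in\cA$, then $w_{n}=1$ in $U$.
If $n\in\cB$, then $w_{n}$ is non-trivial in a quotient $Q$ of $U$ that is a finite $3$-group with normal subgroups $Q=Q^{0}\supset\dots\supset Q^{4}=1$, such that $U\to Q/Q^{1}$ factors through $\Z^{6}$ and $Q^{j}/Q^{j+1}$ is elementary abelian, $j=1,2,3$.
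\end{lemma}
\begin{proof}
A two-counter machine acts on configurations $(q,k,l)$, where $q$ is one of finitely many states and $k,l\geq0$.
Each non-halting state $q$ carries one instruction, concerning one of the counters.
It is either ``add one and go to $q'$'', or ``if the counter is positive, subtract one and go to $q'$; otherwise go to $q''$''.
Such machines simulate all Turing machines \cite{Minsky}.
Hence there is one, with halting states $q_{+}$ and $q_{-}$, for which the sets $\cA$ and $\cB$ of those $n$ such that $(q_{0},n,0)$ leads to $(q_{+},0,0)$ and to $(q_{-},0,0)$, respectively, are recursively inseparable.

The generators of $U$ are $x,x',y,y',z,z',\alpha,\beta$ and the states.
We first require that $x,x',y,y',z,z'$ commute, and that, for all states $q$ and $q'$,
\begin{equation}\label{eq_baumslag}
\begin{aligned}
q\cdot uqu^{-1}\cdot u'qu'^{-1}&=1&&\text{for }(u,u')=(x,x'),(y,y'),(z,z'),\\
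[gqg^{-1},q']&=1&&\text{for }g\in\{1,x\}\{1,y\}\{1,z\}.
\end{aligned}
\end{equation}
Let $S$ be the set of $g\in\Z^{6}=\langle x,\dots,z'\rangle$ such that $[gqg^{-1},q']=1$ for all $q,q'$.
If two of $g,gx,gx'$ lie in $S$, then so does the third.
Since $S=S^{-1}$, the same holds for $g,gx^{-1},gx'^{-1}$.
These triples triangulate the plane spanned by a coset of $\langle x,x'\rangle$, so $S$ contains every such coset in which it contains a pair $g,gx$.
Applying this to $x$, $y$ and $z$ in turn gives $S=\Z^{6}$.
Thus the $\Z^{6}$-conjugates of the states generate an abelian group $M$, which we write additively as a $\Z[\Z^{6}]$-module.
Put $\xi=x-1$, $\lambda=y-1$ and $\omega=z-1$.

The remaining relations of $U$ say that $\alpha$ commutes with $y$ and $z$, that $\beta$ commutes with $x$ and $z$, that $[\alpha,\beta]=1$, that $q_{+}=0$ in $M$, and the following.
An instruction adding one to the first counter gives $q=\omega\xi q'$.
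An instruction testing the first counter gives $\xi q=\omega q'$, together with the relation that $\alpha$ commutes with $q-\omega q''$.
For the second counter, we use $\lambda$ and $\beta$ in place of $\xi$ and $\alpha$.

For $v\in M$, set $w(v)=[v\alpha v^{-1},\beta]$, and let $w_{n}=w(\xi^{n}q_{0})$.
Whether $w(v)$ is trivial is unaffected by adding to $v$ an element of $M$ that commutes with $\alpha$, or one that commutes with $\beta$.
Suppose that the machine takes $(q,k,l)$ to $(\bar q,\bar k,\bar l)$ in one step, and consider $\omega^{i}\xi^{k}\lambda^{l}q-\omega^{i+1}\xi^{\bar k}\lambda^{\bar l}\bar q$, where $i\geq0$.
This element is zero unless the step finds a counter empty.
In that case it is $\omega^{i}\lambda^{l}(q-\omega q'')$ and commutes with $\alpha$, or it is $\omega^{i}\xi^{k}(q-\omega q'')$ and commutes with $\beta$.
Since $w(\omega^{i}q_{+})=[\alpha,\beta]=1$, it follows that $w_{n}=1$ for $n\in\cA$.

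Now let $n\in\cB$, and let $h$ exceed the running time on $(q_{0},n,0)$.
Put $B=\F_{3}[\omega]/(\omega^{h})$, and let $\bar M$ be the free $B[\xi,\lambda]/(\xi^{h},\lambda^{h})$-module on the states.
Define a $B$-linear map $\ell\colon\bar M\to B$ by $\ell(\xi^{k}\lambda^{l}q)=\omega^{i}$ if $(q,k,l)$ leads to $(q_{-},0,0)$ in exactly $i$ steps, and by $\ell(\xi^{k}\lambda^{l}q)=0$ if it never does.
This is well-defined, because $i\geq k+l$.
Consider
\[P_{1}=B,\qquad P_{2}=B[\xi]/(\xi^{h}),\qquad P_{3}=\Hom_{B}(B[\lambda]/(\lambda^{h}),B),\qquad P_{4}=B.\]
Let $\iota\colon P_{1}\to P_{2}$ be the inclusion and $\varepsilon\colon P_{3}\to P_{4}$ evaluation at $1$.
For $v\in\bar M$, define $\hat v\colon P_{2}\to P_{3}$ by $\hat v(p)(p')=\ell(pp'v)$.
We regard these maps as endomorphisms of $P_{1}\oplus\dots\oplus P_{4}$, and let $\alpha$, $\beta$ and $q$ act as $1+\iota$, $1+\varepsilon$ and $1+\hat q$.
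Let $x,x'$ act on $P_{2}$ as $(1\pm\xi)^{-1}$, let $y,y'$ act on $P_{3}$ as $1\pm\lambda$, and let $z,z'$ act on $P_{3}\oplus P_{4}$ as $1\pm\omega$, in each case fixing the other summands.

Conjugating $1+\hat v$ by these six elements multiplies $v$ by $1\pm\xi$, $1\pm\lambda$ and $1\pm\omega$, so \eqref{eq_baumslag} holds in characteristic three.
Moreover, $1+\hat v$ is trivial iff $\ell$ vanishes on $B[\xi,\lambda]v$; it commutes with $\alpha$ iff $\ell$ vanishes on $B[\lambda]v$; and it commutes with $\beta$ iff $\ell$ vanishes on $B[\xi]v$.
By the definition of $\ell$, the relation $q_{+}=0$ and those coming from instructions therefore hold, and the remaining ones are immediate.
Let $Q$ be the image of $U$.
It is block triangular, and its diagonal part is an abelian $3$-group that is a quotient of $\Z^{6}$.
Filtering by distance from the diagonal yields the subgroups $Q^{j}$.
Finally, $(1+\hat v)\alpha(1+\hat v)^{-1}=1+\iota+\hat v\iota$ commutes with $\beta$ iff $\varepsilon\hat v\iota=\ell(v)$ vanishes, and $\ell(\xi^{n}q_{0})\neq0$ by the choice of $h$.
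\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_group}]
Let $u_{1},\dots,u_{p}$ be the generators of $U$.
Let $G$ have generators $t,a_{i},c_{i}$, $i=1,\dots,p$, and relations
\begin{equation}\label{eq_G}
a_{i}\cdot ta_{i}^{-1}t^{-1}\cdot t^{2}a_{i}t^{-2}=1,\qquad c_{i}^{81}=\big((c_{i}t^{3})^{16}t^{-48}\big)^{5},
\end{equation}
together with the relations of $U$ with $a_{i}c_{i}$ substituted for $u_{i}$.
The relations \eqref{eq_G} kill $a_{i}$ and $c_{i}$ in homology, so $H_{1}(G;\Z)=\langle t\rangle\cong\Z$, and $u_{i}\mapsto a_{i}c_{i}$ defines a map $U\to[G,G]$.
We keep the notation $w_{n}$ for the image of $w_{n}$; it is trivial for $n\in\cA$.

Let $n\in\cB$, and let $Q$ be as in Lemma \ref{lemma_minsky}.
We construct finite $3$-groups $\Gamma_{j}\supset Q/Q^{j}$, $j=1,\dots,4$, with automorphisms $t$ of order dividing $3\cdot2^{j}$.
Put $\Gamma_{1}=(Q/Q^{1})\otimes\Z[\zeta]$, with $t$ acting as $\zeta$.
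Given $\Gamma_{j}$, put $B_{j}=(Q^{j}/Q^{j+1})\otimes\F_{3}[t]/(t^{3\cdot2^{j}}+1)$, and let $\Gamma_{j+1}$ be the wreath product $B_{j}\wr\Gamma_{j}$.
Extend $t$ to the base group of functions $F\colon\Gamma_{j}\to B_{j}$ by $(tF)(\gamma)=tF(t^{-1}(\gamma))$.
Then $t^{3\cdot2^{j}}$ acts on the base group as $-1$.
The Kaloujnine-Krasner embedding of $Q/Q^{j+1}$ into $(Q^{j}/Q^{j+1})\wr(Q/Q^{j})$ gives an embedding $Q/Q^{j+1}\subset\Gamma_{j+1}$ that lifts $Q/Q^{j}\subset\Gamma_{j}$.

Set $\Gamma=\Gamma_{4}$ and $\Gamma^{j}=\ker(\Gamma\to\Gamma_{j})$, so that $\Gamma=\Gamma^{1}\rtimes\Gamma_{1}$, compatibly with $t$.
Write the image of $u_{i}$ in $Q\subset\Gamma$ as $\psi(a_{i})\psi(c_{i})$, where $\psi(a_{i})\in\Gamma_{1}$ and $\psi(c_{i})\in\Gamma^{1}$.
The first relation in \eqref{eq_G} holds since $\Phi(\zeta)=0$.
As for the second, any $c\in\Gamma^{1}$ has $c^{27}=1$.
Moreover, $t^{3}$ fixes no non-trivial element of the finite group $\Gamma^{1}$, so $c=g^{-1}t^{3}gt^{-3}$ for some $g\in\Gamma^{1}$, and $(ct^{3})^{16}=g^{-1}t^{48}g=t^{48}$.
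Hence $\psi\colon G\to\Gamma\rtimes\Z$ is well-defined, satisfies (L2), and has $\psi(w_{n})\neq1$.
For (L1), send $c_{i}$ to $0$ and $a_{i}$ to the image of $u_{i}$ in $\Z^{6}\subset\Z[\zeta]^{6}$.
\end{proof}

We now turn to Theorem \ref{thm_cob}, and fix $Y$, $G$ and $b$ as in its statement.
Let $T$ be a solid torus whose core represents $t$.
Attach to $T\times I$, along the interior of $T\times\{1\}$, a $1$-handle for each of the other generators of $G$ and a $2$-handle for each of the $m$ relators.
This yields a ribbon cobordism $V$ from $T$ to a $3$-manifold $E$, with $\pi_{1}(V)=G$ and $\chi(V)=b$.
Abelianization gives a retraction of $V$ onto $T$, up to homotopy.

\begin{lemma}\label{lemma_tight}
The $2$-handles can be attached so that the intersection form on $H_{2}(V;\Z)$ is unimodular, while the twisted intersection form on $H_{2}(V;k_{j})$ vanishes, $j=0,1,2,3$.
\end{lemma}
\begin{proof}
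Changing crossings and framings of the attaching link does not affect the cellular chain complex of $V$.
It adds to each intersection form the restriction of a Hermitian matrix over $\Lambda$, defined on the $2$-chains $\Lambda^{m}$.
A change of framing adds a diagonal integer matrix.
A crossing change between the $i$-th and the $i'$-th circle along an arc of winding number $n$, with the framings carried along, adds $P+P^{*}$, where $P$ has the single non-zero entry $\pm t^{n}$ in position $(i,i')$.
Here $i=i'$ is allowed.
Hence we can add $P+P^{*}$ for any matrix $P$ over $\Lambda$.

Let $S$ be one of the rings $\Z$, $\Z[\zeta]$, $k_{1}$, $k_{2}$, $k_{3}$.
Then $H_{2}(V;S)$ is a direct summand of $S^{m}$, so any Hermitian form on it extends to $S^{m}$.
We can therefore first make the form on $H_{2}(V;\Z)$ the identity.
In each of the other four rings, $1-t$ is a unit, and $(1-t)^{-1}+(1-t^{-1})^{-1}=1$.
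So every Hermitian matrix $H$ over such a ring equals $P_{S}+P_{S}^{*}$, with $P_{S}=(1-t)^{-1}H$.
Choose $H$ to extend the negative of the form on $H_{2}(V;S)$.
The ideals $(t-1)$, $(\Phi)$ and $(3,t^{2^{j}}+1)$, $j=1,2,3$, are pairwise comaximal, so there is a matrix $P$ over $\Lambda$ that vanishes at $t=1$ and reduces to each $P_{S}$.
Adding $P+P^{*}$ proves the claim, since $k_{0}=\Z[\zeta]\otimes\Q$.
\end{proof}

Fix such a $V$.
By unimodularity, $H_{1}(\partial V;\Z)\cong\Z$, generated by the core of $T$, and hence $E$ is a homology solid torus with $H_{1}(E;\Z)\cong H_{1}(V;\Z)$.
Choose a surjection $\varphi\colon H_{1}(Y;\Z)\to\Z$, and embed $T$ in $Y$ so that $\varphi(t)=1$.
Replacing $T\times I\subset Y\times I$ by $V$, we obtain a ribbon $H_{1}$-cobordism $W_{0}$ from $Y$ to a manifold $Y'\supset E$, with $\chi(W_{0})=b$.
It is homotopy ribbon, since it retracts onto $Y$.

Let $\kappa_{1},\dots,\kappa_{m}\subset E$ be the belt circles of the $2$-handles, framed by their cocores, and let $E^{\circ}\subset E$ be their exterior.
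The map $\pi_{1}(E^{\circ})\to G$ is onto; fix lifts of the generators.
Given $w$, let $\eta\subset E^{\circ}$ be a knot representing the resulting lift of the commutator $[t,w]$, framed by a Seifert surface in $E^{\circ}$.
Let $J$ be the connected sum of $c$ right-handed trefoils, where $c$ will be chosen in Lemma \ref{lemma_signature}, independently of $w$.
We define $Y_{w}$ by infecting $Y'$ by $J$ along each of $\kappa_{1},\dots,\kappa_{m},\eta$, and write $f\colon Y_{w}\to Y'$ for the degree one map.
Everything except $\eta$ is fixed, so $Y_{w}$ can be constructed algorithmically from $w$.

The next lemma is the local form, for a single disk, of the main construction of \cite{CFT}.
We recall the proof, since it is stated there for links in $S^{3}$.

\begin{lemma}\label{lemma_CFT}
Let $X$ be a compact, oriented, smooth $4$-manifold, and let $\gamma\subset\partial X$ be a framed knot.
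Suppose that $\gamma$ bounds an immersed disk whose homological self-intersection with respect to the framing is zero.
Then the infection of $\partial X$ by $J$ along $\gamma$ bounds a topological $4$-manifold $X'$ with $\chi(X')=\chi(X)$, and there is an isomorphism $\pi_{1}(X')\cong\pi_{1}(X)$ compatible with the degree one map $\partial X'\to\partial X$.
The manifolds $X$ and $X'$ agree outside a neighborhood of the disk, and $X'$ is smooth if the disk is embedded.
\end{lemma}
\begin{proof}
A neighborhood $K$ of a disk with $n$ double points is a kinky handle.
Its Kirby diagram consists of an unknot $\gamma$ and $n$ dotted circles, which are untwisted Whitehead doubles of meridians of $\gamma$, and our hypothesis says that $\gamma$ has framing zero in this diagram (see \cite[Section 6.1]{GS}).
Infection therefore turns $\partial K$ into zero-surgery on an untwisted Whitehead double of $n$ zero-framed parallel copies of $J$.
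These copies form a boundary link.
By Freedman's theorem \cite{Freedman} (see also \cite{FT}), any untwisted Whitehead double of a boundary link bounds disjoint locally flat disks in $B^{4}$ whose exterior $K'$ has fundamental group freely generated by meridians.
Replace $K$ by $K'$ to obtain $X'$; if $n=0$, then $K'=B^{4}$.

Both $\pi_{1}(\partial K')\to\pi_{1}(K')$ and $\pi_{1}(\partial K')\to\pi_{1}(\partial K)\to\pi_{1}(K)$ are surjections onto free groups that induce isomorphisms on $H_{1}$.
By Stallings' theorem \cite{Stallings}, both have the intersection of the lower central series as their kernel.
The claim now follows from van Kampen's theorem.
\end{proof}

For the next three lemmas, suppose that $W$ is an $H_{1}$-cobordism from $Y$ to $Y_{w}$ with $\chi(W)\leq b$.
Form the space $N=W_{0}\cup_{f}W$, and regard $Y\subset N$ as the incoming end of $W_{0}$.
Then $H_{1}(N;\Z)\cong H_{1}(Y;\Z)$, so $\varphi$ extends to $N$, and hence to $W$.
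Call a homomorphism $\theta$ from $\pi_{1}(N)$ or $\pi_{1}(W)$ to a group $\Delta\rtimes\Z$ \emph{admissible} if $\Delta$ is a finite $3$-group and $\theta$ lifts $\varphi$.

We associate coefficient rings $\cO\subset R$ to certain admissible $\theta$.
We say that $\theta$ has \emph{level $0$} if $\Delta=1$, and then put $R=\cO=\Q[t^{\pm1}]_{(\Phi)}$.
For $j\geq1$, we say that $\theta$ has \emph{level $j$} if $\tau=t^{2^{j}3^{a}}$ acts trivially on $\Delta$ for some $a\geq1$, and then put
\[\cO=\F_{3}[\tau^{\pm1}]_{(\tau+1)},\qquad R=\F_{3}[\Delta\rtimes\Z]\otimes_{\F_{3}[\tau^{\pm1}]}\cO.\]
In either case, $\cO$ is a central discrete valuation ring, and $R$ is a ring with involution that is free over $\cO$ of some finite rank $r$.
For $j\leq 3$, the kernel $\fr$ of the natural map $R\to k_{j}$ lies in the Jacobson radical.
Indeed, for $j\geq1$ it is nilpotent modulo $\tau+1=(t^{2^{j}}+1)^{3^{a}}$, because the augmentation ideal of $\F_{3}[\Delta]$ is nilpotent.
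In particular, $t-1$ is a unit of $R$.

\begin{lemma}\label{lemma_rank}
Let $(X,X_{0})$ be a pair with the homotopy type of a finite CW pair, and let $\pi_{1}(X)\to\Delta\rtimes\Z$ be a homomorphism, where $\Delta$ is a finite $3$-group.
Then the associated $L^{2}$-Betti numbers satisfy $b_{i}^{(2)}(X,X_{0})\leq\dim H_{i}(X,X_{0};\F_{3})$.
If $R$ is as above, with prime field $\F$, then $\rk_{\cO}H_{i}(X,X_{0};R)\leq r\dim H_{i}(X,X_{0};\F)$.
\end{lemma}
\begin{proof}
The rank of $H_{i}(X,X_{0};\F[t^{\pm1}])$ is at most $\dim H_{i}(X,X_{0};\F)$, as one sees by setting $t=1$.
This settles level $0$.
In characteristic three, the powers of the augmentation ideal of $\Delta$ filter $\F_{3}[\Delta\rtimes\Z]$ with quotients that add up to $|\Delta|$ copies of $\F_{3}[t^{\pm1}]$.
So, if $\tau=t^{e}$ is central, $H_{i}(X,X_{0};\F_{3}[\Delta\rtimes\Z])$ has rank at most $e|\Delta|\dim H_{i}(X,X_{0};\F_{3})$ over $\F_{3}[\tau^{\pm1}]$.
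This gives the second claim.
It also gives the first, since $e|\Delta|\,b_{i}^{(2)}(X,X_{0})$ is the corresponding rank over $\Z[\tau^{\pm1}]$, which is no larger.
\end{proof}

\begin{lemma}\label{lemma_signature}
There exists $c$, independent of $w$ and $W$, such that every admissible homomorphism on $\pi_{1}(W)$ kills the framing curves of $\kappa_{1},\dots,\kappa_{m}$ and $\eta$.
\end{lemma}
\begin{proof}
We use the von Neumann $\rho$-invariant; see \cite[Section 4]{CMP} for a summary.
For a closed $3$-manifold $M$, there is a constant $C(M)$ with $|\rho(M,\theta)|\leq C(M)$ for all homomorphisms $\theta$ on $\pi_{1}(M)$ \cite{CG}.
For a compact topological $4$-manifold over which $\theta$ extends, the $\rho$-invariant of the boundary is the $L^{2}$-signature minus the ordinary signature.

Let $\theta$ be admissible.
Classes coming from $Y$ do not contribute to either signature of $W$, so both are at most $b$ in absolute value, by Lemma \ref{lemma_rank} applied to $(W,Y)$.
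Hence $|\rho(Y_{w},\theta)|\leq C(Y)+2b$.

All infection curves are null-homologous, so $\theta$ maps the group of each copy of the exterior of $J$ into $\Delta$.
The image is a $3$-group with cyclic abelianization, and is therefore cyclic.
Thus $\theta$ extends over the cobordism from $Y_{w}$ to the disjoint union of $Y'$ and $m+1$ copies of $S^{3}_{0}(J)$ that one obtains from product cobordisms by identifying the neighborhood of each infection curve with a surgery solid torus.
Each $S^{3}_{0}(J)$ retracts onto the core of that solid torus, compatibly with $\theta$.
By Mayer-Vietoris, the second homology of the cobordism, twisted or not, comes from its boundary, and both of its signatures vanish.
So $\rho(Y_{w},\theta)-\rho(Y',\theta)$ is the sum of the $\rho$-invariants of the copies of $S^{3}_{0}(J)$.

If the image of a framing curve has order $3^{a}$, the corresponding summand is the average of the Levine-Tristram signature of $J$ over the $3^{a}$-th roots of unity \cite{CO}.
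For $a=0$, this is zero.
For $a\geq1$, exactly two thirds of these roots have argument in $(\pi/3,5\pi/3)$, so the average is $-4c/3$.
It thus suffices to take $4c/3>C(Y)+C(Y')+2b$.
\end{proof}

We will use the following construction repeatedly.
Let $X_{0}\subset X$ contain the basepoint, and let homology be twisted by a homomorphism $\theta\colon\pi_{1}(X)\to\Delta\rtimes\Z$.
Each $g\in\pi_{1}(X)$ defines a class $[g]$ in the twisted group $H_{1}(X,X_{0})$, and $[gg']=[g]+\theta(g)[g']$.
Hence, for any quotient module $H$ of that group,
\begin{equation}\label{eq_magnus}
g\mapsto([g],\theta(g))\in H\rtimes(\Delta\rtimes\Z)
\end{equation}
is a homomorphism.
It is admissible if $\theta$ is admissible and $H$ is a finite $3$-group.

\begin{lemma}\label{lemma_rigid}
Let $\theta$ be an admissible homomorphism on $\pi_{1}(N)$ of level $j\leq3$.
Then $H_{1}(V,T;R)=H_{1}(W_{0},Y;R)\to H_{1}(N,Y;R)$ is injective.
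\end{lemma}
\begin{proof}
We first claim that the framing curve $\kappa_{i}'\subset Y_{w}$ of $\kappa_{i}$ is zero in $H_{1}(W;R)\subset H_{1}(W,\mathrm{pt};R)$.
For $j\geq1$, apply Lemma \ref{lemma_signature} to \eqref{eq_magnus}, with $H$ the quotient of $H_{1}(W,\mathrm{pt};R)$ by an arbitrary power of $\tau+1$, and use Krull's intersection theorem.
For $j=0$, do the same with $H_{1}(W,\mathrm{pt};\Lambda)$ and the powers of $\fm$.
This shows that $[\kappa_{i}']$ is annihilated by an element of $1+\fm$, and such an element is not divisible by $\Phi$.

The claim has two consequences.
Let $D^{*}$ and $C^{*}$ be the handle cochain complexes of $(V,\partial V)$ and $(V,T)$ with coefficients in $R$.
These are complexes of free right $R$-modules, concentrated in degrees $\geq2$ and $\leq2$, respectively, and $D^{2}\cong C^{2}\cong R^{m}$.
First, each cocore can be capped off by a chain in $W$ to give a class in $H_{2}(N;R)$.
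Evaluation on these $m$ classes defines an $R$-linear map
\[\ev\colon H^{2}(N,Y;R)\to D^{2}.\]
If $z\in Z=H^{2}(V,\partial V;R)=\ker(D^{2}\to D^{3})$, and $e(z)\in H^{2}(N,Y;R)$ denotes its extension by zero, then $\ev(e(z))=z$.

Second, $H^{2}(N,Y;R)\to H^{2}(W_{0},Y;R)=H^{2}(C^{*})$ is onto.
Indeed, the $i$-th basis element of $C^{2}$ pulls back on $Y_{w}$ to the Poincar\'e dual of $\kappa_{i}'$.
The obstruction to extending it lies in $H^{3}(N,W_{0};R)=H^{3}(W,Y_{w};R)$, and is Poincar\'e dual to the class of $\kappa_{i}'$ in the homology of $W$ relative to its incoming end, which vanishes.
So there is an $R$-linear map
\[\Pi\colon C^{2}\to H^{2}(N,Y;R)\]
lifting the projection $C^{2}\to H^{2}(C^{*})$.

Choose a cochain map $D^{*}\to C^{*}$ inducing restriction.
Since $V$ retracts onto $T$, we have $H^{2}(V,T;k_{j})=H^{2}(V;k_{j})$.
By Lemma \ref{lemma_tight}, our cochain map therefore induces zero on $H^{2}$ after reduction modulo $\fr$.
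As $k_{j}$ is semisimple, its degree two part is of the form $\delta h+h'\delta$ modulo $\fr$, for some $h\colon D^{2}\to C^{1}$ and $h'\colon D^{3}\to C^{2}$.
Subtracting this, we obtain an $R$-linear map $L\colon D^{2}\to C^{2}\fr$ that still induces restriction on $H^{2}$.
By Nakayama's lemma,
\[\Theta=\mathrm{id}-\ev\circ\Pi\circ L\]
is an automorphism of $D^{2}$.

Let $A$ be the kernel of $H^{2}(N,Y;R)\to H^{2}(W_{0},Y;R)$.
It is a quotient of $H^{2}(W,Y_{w};R)$, so $\rk_{\cO}A\leq br$ by duality and Lemma \ref{lemma_rank}.
On the other hand, $Z\cong H_{2}(V;R)$ has rank at least $br$, since $\chi(V)=b$ and $H_{0}(V;R)=0$.
For $z\in Z$, the class $e(z)-\Pi(Lz)$ lies in $A$, and $\ev$ sends it to $\Theta z$.
Thus $\Theta Z\subset\ev(A)$, and $D^{2}/\Theta Z\cong D^{2}/Z$ is torsion-free over $\cO$.
Comparing ranks, we find that
\begin{equation}\label{eq_saturated}
D^{2}/\ev(A)\text{ is torsion-free, and }A\cap\ker(\ev)\text{ is torsion.}
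\end{equation}

Now let $u\in H^{2}(W_{0},Y;R)$ be an $\cO$-torsion class, and lift it to $\tilde u\in H^{2}(N,Y;R)$.
Some non-zero multiple of $\tilde u$ lies in $A$, so \eqref{eq_saturated} gives $a\in A$ with $\ev(a)=\ev(\tilde u)$.
A non-zero multiple of $\tilde u-a$ then lies in $A\cap\ker(\ev)$, so $\tilde u-a$ is a torsion lift of $u$.
Hence restriction is onto on the torsion submodules of $H^{2}$.

Finally, $\Hom_{R}(-,R)\cong\Hom_{\cO}(-,\cO)$, as for any group ring over the ring of a central subgroup of finite index.
By universal coefficients, the torsion submodule of $H^{2}(-;R)$ is thus naturally $\Ext^{1}_{\cO}(H_{1}(-;R),\cO)$.
Both modules in the statement of the lemma are torsion, by Lemma \ref{lemma_rank}, and $\Ext^{1}_{\cO}(-,\cO)$ is an exact duality on finitely generated torsion modules.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cob}]
Suppose first that $w=1$.
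Apply Lemma \ref{lemma_CFT} to the cocores of the $2$-handles of $W_{0}$, which are disjoint and embedded.
In the resulting smooth manifold, the lift of $w$ is null-homotopic.
The knot $\eta$ bounds a singular punctured torus in $E^{\circ}$, and compressing it along such a null-homotopy yields an immersed disk homologous to it relative to $\eta$.
As the infection of $E$ has no second homology, this disk is also homologous to a Seifert surface for $\eta$, so its self-intersection is zero.
A further application of Lemma \ref{lemma_CFT} gives a cobordism from $Y$ to $Y_{w}$ that has the same Euler characteristic and, compatibly with $f$, the same fundamental group as $W_{0}$.
Since $f$ is onto on $\pi_{1}$ and an isomorphism on $H_{1}$, this proves (1).

For (2), let $\psi\colon G\to\Gamma\rtimes\Z$ be layered, with $\psi(w)\neq1$.
As $t$ fixes no non-trivial element of any layer, it fixes none of $\Gamma$, and so $\psi([t,w])\neq1$.
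Suppose that $d(Y,Y_{w})\leq b$, and let $W$ and $N$ be as above.
We construct admissible homomorphisms $\theta_{j}$ of level $j$ on $\pi_{1}(N)$, $j=1,\dots,4$, with $\theta_{j}(t)=t$, such that
\begin{equation}\label{eq_induction}
\psi(G_{j})\subset\Gamma^{j},\qquad\text{where }G_{j}=\{g\in G\mid\theta_{j}(g)=1\}.
\end{equation}

Let $\mathcal{H}=H_{1}(N,Y;\Lambda)$, and let $\mathcal{I}\subset\mathcal{H}$ be the image of $H_{1}(V,T;\Lambda)$.
The lift in (L1) has the form $g\mapsto(\mu[g],\varphi(g))$ for a $\Lambda$-linear map $\mu\colon H_{1}(V,T;\Lambda)\to\Z[\zeta]^{s}$.
By Lemma \ref{lemma_rigid} at level $0$, each element of the kernel of $H_{1}(V,T;\Lambda)\to\mathcal{H}$ is annihilated by a polynomial not divisible by $\Phi$.
Hence $\mu$ factors through $\mathcal{I}$.
The composite $\mathcal{I}\to\Gamma/\Gamma^{1}$ vanishes on $\fm^{h}\mathcal{I}$ for some $h$, since $\Phi\equiv(t+1)^{2}$ modulo $3$.
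By the Artin-Rees lemma, $\mathcal{I}\cap\fm^{n}\mathcal{H}\subset\fm^{h}\mathcal{I}$ for some $n$.
Let $\theta_{1}$ be given by \eqref{eq_magnus}, with $\theta=\varphi$ and $H=\mathcal{H}/\fm^{n}\mathcal{H}$.
It satisfies \eqref{eq_induction}, and it has level $1$ because $t^{2}$ acts unipotently on the finite $3$-group $H$.

Given $\theta_{j}$ with $j\leq3$, let $\theta_{j+1}$ be given by \eqref{eq_magnus}, with $\theta=\theta_{j}$ and $H=H_{1}(N,Y;R)$.
This module is a finite $3$-group by Lemma \ref{lemma_rank}, and $\tau^{2}$ acts unipotently on it, so $\theta_{j+1}$ has level $j+1$.
Let $g\in G_{j+1}\subset G_{j}$.
By Lemma \ref{lemma_rigid}, $[g]$ vanishes in $H_{1}(V,T;R)$, which equals $H_{1}(V;R)$ because $t-1$ is a unit.
The latter module is a direct sum of copies of $H_{1}(G_{j};\F_{3})\otimes_{\F_{3}[\tau^{\pm1}]}\cO$, where $\tau$ acts by conjugation.
So the class of $g$ in $H_{1}(G_{j};\F_{3})$ is annihilated by a polynomial in $\tau$ that does not vanish at $-1$.
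By \eqref{eq_induction}, $\psi$ induces a $\tau$-equivariant map $H_{1}(G_{j};\F_{3})\to\Gamma^{j}/\Gamma^{j+1}$, and by (L2), $\tau$ acts on the target as $-1$.
Hence $\psi(g)\in\Gamma^{j+1}$, which completes the induction.

By Lemma \ref{lemma_signature}, $\theta_{4}$ kills the framing curve of $\eta$, which is conjugate in $\pi_{1}(N)$ to $[t,w]$.
Then \eqref{eq_induction} gives $\psi([t,w])\in\Gamma^{4}=1$, a contradiction.
\end{proof}

It only remains to combine the two results.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $G$, $w_{n}$, $\cA$ and $\cB$ be as in Theorem \ref{thm_group}, and let $1-b_{0}$ be the deficiency of the presentation of $G$ given in its proof.
Adding trivial relators, we obtain a presentation of deficiency $1-b$ for each $b\geq b_{0}$.
Theorem \ref{thm_cob} then yields a computable sequence of $3$-manifolds $Y_{w_{n}}$.
For $n\in\cA$, there is a homotopy ribbon $H_{1}$-cobordism from $Y$ to $Y_{w_{n}}$ of Euler characteristic $b$.
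For $n\in\cB$, there is no $H_{1}$-cobordism of Euler characteristic at most $b$ at all.
An algorithm for either problem would thus give a recursive set that contains $\cA$ and misses $\cB$, which is impossible.
\end{proof}


\end{document}
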